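\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\cO{{\mathcal O}}
\def\<{{\langle}}
\def\>{{\rangle}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}

\numberwithin{equation}{subsection}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm2}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rem2}[thm2]{Remark}
\newtheorem{ex2}[thm2]{Example}

\begin{document}
\title{Lifting tropical intersections by finite projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

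\begin{abstract}
Osserman and Payne proved that when the tropicalizations of two subvarieties of a torus meet in the expected dimension, possibly inside a facet of multiplicity one of an ambient subvariety, the tropical intersection points lift, with the expected multiplicities. We give a short proof of this theorem in its full generality. We project the product of the two subvarieties to a torus over which its initial degeneration is finite. The existence of lifts then follows from the determinant trick, and the multiplicities come from computing the rank of one finitely generated module in two ways. The proof uses no toric intersection theory, no dimension theory over valuation rings, and no analytic spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T$ be a torus over an algebraically closed field $K$ with a real valuation, which may be trivial. For closed subschemes $X$ and $X'$ of $T$, one always has $\Trop(X \cap X') \subset \Trop(X) \cap \Trop(X')$. The reverse inclusion would let one prove that equations have solutions by intersecting polyhedra, but it is false in general: two cosets of a subtorus can be disjoint and have the same tropicalization. Osserman and Payne \cite{OP} showed that it does hold wherever the tropical intersection has the expected dimension. The purpose of this paper is to give a short and elementary proof of their theorem.

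Fix a closed subvariety $Y \subset T$ and pure-dimensional closed subschemes $X$ and $X'$ of $Y$, and set
\[
\ell = \dim Y, \qquad e = \dim X + \dim X' - \ell.
\]
The tropicalizations of $X$ and $X'$ meet \textbf{properly} at a common point $w$ if their intersection has dimension $e$ near $w$. A point of $\Trop(Y)$ is \textbf{simple} if it lies in the relative interior of a facet of multiplicity one.

\begin{thm2}[{\cite[Theorem~1.2]{OP}}] \label{main}
If $w$ is a simple point of $\Trop(Y)$ at which $\Trop(X)$ and $\Trop(X')$ meet properly, then $w \in \Trop(X \cap X')$.
\end{thm2}

\noindent For $Y = T$ the simplicity hypothesis is vacuous, and one obtains \cite[Theorem~1.1]{OP}. We also prove the refinement with multiplicities, for which the notation is recalled in Section~\ref{sec:prelim}.

\begin{thm2}[{\cite[Theorem~5.1.1 and Corollary~5.1.3]{OP}}] \label{mult}
Let $\tau$ be an $e$-dimensional facet of $\Trop(X) \cap \Trop(X')$ containing a simple point of $\Trop(Y)$. Then
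\[
i(\tau, \Trop(X) \cdot \Trop(X'); \Trop(Y)) = \sum_W i(W, X \cdot X'; Y) \, m_W(\tau),
\]
where $W$ runs over the components of $X \cap X'$ with $\tau \subset \Trop(W)$. This number is positive and at most $m_{X \cap X'}(\tau)$, with equality if $X$ and $X'$ are Cohen--Macaulay.
\end{thm2}

Our approach replaces the intersection by a fiber of a map. A \textbf{projection} is a homomorphism $f = (t_1, \ldots, t_d) \colon T \to \Gm^d$ whose components are part of a basis for the characters of $T$. We write $f$ for the induced linear map as well, and say that $w$ is \textbf{$f$-isolated} in $\Trop(Z)$ if it is an isolated point of $\Trop(Z) \cap f^{-1}(f(w))$.

\begin{thm2} \label{fiber}
Let $Z \subset T$ be a closed subscheme of pure dimension $d$, let $f \colon T \to \Gm^d$ be a projection, and let $w$ be $f$-isolated in $\Trop(Z)$. Then $w \in \Trop(Z \cap f^{-1}(a))$ for every $a \in \Gm^d(K)$ with $\trop(a) = f(w)$.
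\end{thm2}

\noindent The hypothesis makes the initial degeneration $Z_w$ finite and surjective over $\Gm^d$. If the conclusion failed, a determinant would give a nonzero function on $\Gm^d$ vanishing on $Z_w$. We apply this to $Z = X \times X'$ and find points of $X$ and $X'$ with the same first $\ell$ coordinates. Over a simple point, these coordinates determine a point of $Y$. The whole proof of Theorem~\ref{main} is in Section~\ref{sec:finite}, and it assumes only the foundational facts listed in Section~\ref{sec:trop}. In Section~\ref{sec:degree} we count the points of the fiber, and in Section~\ref{sec:mult} we deduce Theorem~\ref{mult} and its extension to three or more subschemes.

The proof in \cite{OP} has two stages. The first uses extended tropicalizations and intersection theory on toric varieties to show that the initial degenerations meet. The second lifts their intersection by means of a principal ideal theorem, subadditivity of codimension, and a principle of continuity over non-noetherian valuation rings, all developed there from noetherian approximation and results of Raynaud and Gruson. We are not aware of another proof of the general case. Elementary arguments are known for transverse intersections and for generic translates \cite{BJSST, JY, MS}, and Rabinoff treated complete intersections by rigid analytic methods \cite{Rab}. The results on non-proper intersections in \cite{OR, He} take the theorem as an input.

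Several of our ingredients have close antecedents. Projection to a torus of the same dimension goes back to Bieri and Groves \cite{BG}, and Payne combined it with the going-down theorem to lift points of initial degenerations \cite{Pay}. The argument for Lemma~\ref{lem:finite} is due to Bieri and Strebel \cite{BS}. Degrees of finite maps of affinoids over a tropical point are compared with degrees of their reductions in \cite[Section~8]{BPR} and \cite[Section~8]{GRW}. Proposition~\ref{prop:count} is an algebraic version of that comparison, combined with the constancy of local intersection numbers proved analytically in \cite{Rab, OR}. Proposition~\ref{prop:ST} is a case of the Sturmfels--Tevelev formula \cite{ST}. That $Y$ looks analytically like a torus over a simple point is used by He \cite{He}, who credits the observation to Payne. What we add is the determinant argument, and the observation that a single projection proves the whole theorem by textbook commutative algebra.

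\begin{rem2}
The two stages of the original proof are stated as \cite[Theorems~1.3 and~1.4]{OP}. We need neither, but we recover them in Remark~\ref{rem:degens} and Appendix~\ref{app}. We do not reprove the general results of \cite{OP} on schemes over valuation rings.
\end{rem2}

\section{Preliminaries} \label{sec:prelim}

Let $\nu$ be the valuation on $K$, with valuation ring $R$, maximal ideal $\fm$, and residue field $k$. We give $k$ the trivial valuation. Write $T = \Gm^n$, with coordinates $x_1, \ldots, x_n$, and let $\trop \colon T(K) \to \RR^n$ be the coordinatewise valuation. This section collects standard facts. Only the first subsection is needed for Theorem~\ref{main}.

\subsection{Tropicalization and initial degenerations} \label{sec:trop}

For $w \in \RR^n$, the $w$-weight of a term $a x^u$ is $\nu(a) + \<u, w\>$. By definition, $w$ lies \emph{outside} the tropicalization of a closed subscheme $Z \subset T$ when the ideal of $Z$ contains an element $1 - h$ such that every term of $h$ has positive $w$-weight.

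Tropicalizations and their multiplicities are unchanged by extension of the valued field \cite[Proposition~3.7 and Section~13]{Gub}. Since $K$ is algebraically closed, so are irreducible components and their algebraic multiplicities. \emph{We therefore assume from now on that $K$ is complete and algebraically closed, with value group $\RR$.}

Let $A_Z \subset K[Z]$ be the image of $R[x_1^{\pm 1}, \ldots, x_n^{\pm 1}]$, a torsion-free $R$-algebra. The \textbf{initial degeneration} of $Z$ at the origin is $Z_0 = \Spec A_Z / \fm A_Z$. For arbitrary $w$, choose $b \in T(K)$ with $\trop(b) = w$ and set $Z_w = (b^{-1} Z)_0$, which is well defined up to translation. We use the following facts; see \cite{BG}, \cite[Chapter~3]{MS}, \cite[Section~2.2]{Spe}, and \cite[Sections~10 and~13]{Gub}.
\begin{enumerate}
\item[(T1)] $\Trop(Z) = \trop(Z(K))$.
\item[(T2)] $\Trop(Z)$ is the support of a polyhedral complex with rational slopes. It has dimension $\dim Z$, and it is pure-dimensional if $Z$ is.
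\item[(T3)] For a face $\sigma$, let $N_\sigma \subset \ZZ^n$ be the lattice parallel to $\sigma$, and let $T_\sigma$ be the corresponding subtorus. The complex can be chosen so that, for $w$ in the relative interior of a facet (maximal face) $\sigma$, we have $Z_w = T_\sigma \times F$ for a finite subscheme $F$ of a complementary subtorus. The length of $F$ depends only on $\sigma$. It is the \textbf{multiplicity} $m(\sigma) = m_Z(\sigma)$.
\item[(T4)] $\Trop(Z_w)$ is the union of the cones $\sigma_w = \RR_{\geq 0}(\sigma - w)$ over the faces $\sigma$ containing $w$. These cones form a complex as in (T3), with $m(\sigma_w) = m(\sigma)$.
\end{enumerate}
As in \cite{OP}, faces and facets always refer to a complex as in (T3). We refine so that the tropicalizations of $X$, $X'$, $X \cap X'$, and the components of $X \cap X'$ are subcomplexes of one complex.

Torsion-free $R$-modules are flat, so $A_{Z \times Z'} = A_Z \otimes_R A_{Z'}$, and initial degenerations commute with products. Hence the products $\sigma \times \sigma'$ form a complex as in (T3) on $\Trop(Z \times Z') = \Trop(Z) \times \Trop(Z')$, with $m(\sigma \times \sigma') = m(\sigma) m(\sigma')$.

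\subsection{Stable tropical intersections}

Let $\tau$ be as in Theorem~\ref{mult}. The simple points are open in $\Trop(Y)$, so there is one, say $w$, in the relative interior of $\tau$. Let $\Lambda$ be the lattice parallel to the facet of $\Trop(Y)$ containing $w$, and let $v \in \Lambda \otimes \RR$ be general. The \textbf{tropical intersection multiplicity} is
\begin{equation} \label{eq:displace}
i(\tau, \Trop(X) \cdot \Trop(X'); \Trop(Y)) = \sum_{\sigma, \sigma'} m(\sigma) \, m(\sigma') \, [\Lambda : N_\sigma + N_{\sigma'}].
\end{equation}
Here $\sigma$ and $\sigma'$ run over the facets of $\Trop(X)$ and $\Trop(X')$ that contain $\tau$ and satisfy $v \in \sigma_w - \sigma'_w$. The last condition says that $\sigma$ meets $\sigma' + \epsilon v$ for small $\epsilon > 0$.

\subsection{Algebraic multiplicities}

If $\cO$ is a noetherian local ring of dimension $d$ and $J$ is an ideal of finite colength, the \textbf{Samuel multiplicity} is the positive integer
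\[
\mu(J; \cO) = \lim_{s \to \infty} d! \, s^{-d} \length(\cO / J^s).
\]
We use the following classical results.
\begin{enumerate}
\item[(M1)] Let $(D, J)$ be a regular local ring of dimension $d$, and let $M$ be a finitely generated $D$-module. Then $d! \, s^{-d} \length(M / J^s M)$ tends to the rank of $M$ \cite[Theorem~14.8]{Mat}.
\item[(M2)] Let $\cO$ be an equidimensional local ring of a scheme of finite type over $K$, with a system of parameters split into two sequences $\alpha$ and $\beta$. Then
\[
\mu(\alpha, \beta; \cO) = \sum_{\fp} \mu(\alpha; \cO_\fp) \, \mu(\beta; \cO / \fp),
\]
summed over the primes minimal over $(\alpha)$ \cite{Lech}. If $\alpha$ is empty, the first factor is the length of $\cO_\fp$.
\item[(M3)] For a system of parameters $\alpha$ we have $\mu(\alpha; \cO) \leq \length(\cO / (\alpha))$, with equality if $\cO$ is Cohen--Macaulay \cite[Theorems~14.10 and~17.11]{Mat}.
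\item[(M4)] Let $W$ be an $e$-dimensional component of $X \cap X'$ that meets the smooth locus of $Y$. Then the intersection multiplicity $i(W, X \cdot X'; Y)$ is the Samuel multiplicity of the ideal of the diagonal in $\cO_{X \times X', W}$. See \cite[Sections~7.1 and~8.2]{Ful}, and \cite[Chapter~V]{Ser} for the agreement with the Tor formula.
\end{enumerate}

\section{Finite projections} \label{sec:finite}

In this section we prove Theorems~\ref{fiber} and~\ref{main}. Given a closed subscheme $Z \subset T$ and a projection $f = (t_1, \ldots, t_d)$, we write
\[
A = A_Z, \qquad B = R[t_1^{\pm 1}, \ldots, t_d^{\pm 1}], \qquad J = (t_1 - 1, \ldots, t_d - 1) \subset B.
\]

\subsection{Two finiteness lemmas}

The first lemma gives finiteness over the residue field.

\begin{lem} \label{lem:finite}
If $w$ is $f$-isolated in $\Trop(Z)$, then $f \colon Z_w \to \Gm^d$ is finite.
\end{lem}

\begin{proof}
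Complete $t_1, \ldots, t_d$ to a system of coordinates by $y_1, \ldots, y_{n-d}$. By (T4), $\Trop(Z_w)$ contains no point $(0, v)$ with $v \in \RR^{n-d}$ nonzero. So for each unit vector $v$ there is a relation
\[
1 = \sum_u b_u y^u, \qquad b_u \in k[t^{\pm 1}],
\]
in $k[Z_w]$, with $\<u, v\> > 0$ for every $u$ that occurs. This condition on $v$ is open, so by compactness of the sphere finitely many relations suffice. Hence there are constants $\epsilon, C > 0$ such that each unit vector $v$ has a relation in which all exponents satisfy $\<u, v\> \geq \epsilon$ and $|u| \leq C$, for the Euclidean norm.

Let $\gamma \in \ZZ^{n-d}$ with $|\gamma| > C^2 / (2 \epsilon)$. The relation for $v = -\gamma / |\gamma|$ gives $y^\gamma = \sum b_u y^{\gamma + u}$, where
\[
|\gamma + u|^2 \leq |\gamma|^2 - 2 \epsilon |\gamma| + C^2 < |\gamma|^2.
\]
By induction on $|\gamma|^2$, the finitely many monomials $y^\gamma$ with $|\gamma| \leq C^2 / (2\epsilon)$ generate $k[Z_w]$ over $k[t^{\pm 1}]$.
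\end{proof}

Even when $A / \fm A$ is finite over $B$, the ring $A$ need not be; see Example~\ref{ex:notfinite}. The second lemma says that it is finite up to an arbitrarily small error.

\begin{lem} \label{lem:approx}
Suppose $g_1 = 1, g_2, \ldots, g_r \in A$ generate $A / \fm A$ as a $B$-module. Then there is a nonzero $\pi \in \fm$ such that
\[
A = B g_1 + \cdots + B g_r + \pi^j A \qquad \text{for all } j \geq 1.
\]
\end{lem}

\begin{proof}
Let $E = \sum B g_i$. The finitely many products $x_l^{\pm 1} g_i$ lie in $E + \fm A$. Finitely generated ideals of $R$ are principal, so these products all lie in $E + \pi A$ for one nonzero $\pi \in \fm$. The $R$-module $E + \pi A$ then contains $1$ and is stable under multiplication by each $x_l^{\pm 1}$, so it equals $A$. Substituting this equality into itself gives the claim.
\end{proof}

\subsection{Lifting in a fiber}

We now apply the determinant trick.

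\begin{proof}[Proof of Theorem~\ref{fiber}]
Translating by a point of $f^{-1}(a)$ with tropicalization $w$, we may assume that $w = 0$ and $a = 1$. By (T2) and (T4), $Z_0$ has dimension $d$. It is finite over $\Gm^d$ by Lemma~\ref{lem:finite}, so it maps onto $\Gm^d$. Choose $g_1, \ldots, g_r$ and $\pi$ as in Lemma~\ref{lem:approx}.

Suppose $0 \notin \Trop(Z \cap f^{-1}(1))$. Then $1 - h \in J K[Z]$ for some $h \in \fm A$. Clearing denominators, we get $c(1 - h) \in JA$ for some nonzero $c \in R$. Choose $j$ with $j \nu(\pi) > r \nu(c)$. Some power $h^s$ lies in $\pi^j A$, so
\[
c = c(1 - h^s) + c h^s \in JA + \pi^j A.
\]
By Lemma~\ref{lem:approx}, there are therefore elements $b_{il} \in J$ with
\[
c g_i \equiv \sum_l b_{il} g_l \pmod{\pi^j A}.
\]
Let $P \in B$ be the determinant of the matrix $cI - (b_{il})$. Multiplying by the adjugate matrix, and using $g_1 = 1$, shows that the image of $P$ in $A$ lies in $\pi^j A$.

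On the other hand, $P(1, \ldots, 1) = c^r$. So if $c'$ is a coefficient of $P$ of least valuation, then $\nu(c') \leq r \nu(c) < j \nu(\pi)$. Since $A$ is torsion-free, the image of $P / c'$ lies in $(\pi^j / c') A \subset \fm A$. Thus the reduction of $P / c'$ is a nonzero element of $k[t^{\pm 1}]$ that vanishes on $Z_0$. This is impossible, because $Z_0$ maps onto $\Gm^d$.
\end{proof}

\subsection{Lifting at a simple point} \label{sec:simple}

Assume the hypotheses of Theorem~\ref{main}, and translate so that $w = 0$. Choose coordinates on $T$ such that
\begin{enumerate}
\item the facet of $\Trop(Y)$ containing $0$ spans $\RR^\ell \times 0$, and
\item projection to the first $e$ coordinates is injective on every face of $\Trop(X) \cap \Trop(X')$ that contains $0$.
\end{enumerate}
The second condition can be met because these faces span finitely many subspaces of $\RR^\ell$ of dimension at most $e$, and a general rational subspace of codimension $e$ meets each of them trivially. Set
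\[
p = (x_1, \ldots, x_\ell), \qquad q = (x_1, \ldots, x_e).
\]

\begin{lem} \label{lem:simple}
The map $p$ is injective on the set of $\xi \in Y(K)$ with $\trop(\xi) = 0$.
\end{lem}

\begin{proof}
By (T3) and simplicity, $p \colon Y_0 \to \Gm^\ell$ is an isomorphism. So Lemma~\ref{lem:approx} applies to $Y$ and $p$ with $r = 1$, and gives
\begin{equation} \label{eq:simple}
A_Y = R[x_1^{\pm 1}, \ldots, x_\ell^{\pm 1}] + \pi^j A_Y \qquad \text{for all } j \geq 1.
\end{equation}
Points with tropicalization $0$ are $R$-algebra homomorphisms $A_Y \to R$. Two of them that agree on $x_1, \ldots, x_\ell$ agree modulo every $\pi^j$, and hence are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The scheme $Z = X \times X'$ has pure dimension $d = \ell + e$. Consider the projection
\begin{equation} \label{eq:f}
f \colon T \times T \to \Gm^\ell \times \Gm^e, \qquad f(x, x') = \big( p(x) / p(x'), \, q(x) \big).
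\end{equation}
Let $(v, v') \in \Trop(Z)$ be close to the origin, with $f(v, v') = 0$. Then $v = v'$ by (1), and hence $v = 0$ by (2). So the origin is $f$-isolated in $\Trop(Z)$. Theorem~\ref{fiber} and (T1) give points $\xi \in X(K)$ and $\xi' \in X'(K)$, both with tropicalization $0$, such that $p(\xi) = p(\xi')$. By Lemma~\ref{lem:simple}, $\xi = \xi'$.
\end{proof}

\begin{rem} \label{rem:degens}
Since $p$ is an isomorphism on $Y_0$, the intersection $X_0 \cap X'_0$ is the preimage of $1 \times \Gm^e$ under the finite surjection $Z_0 \to \Gm^d$. It is therefore nonempty of dimension $e$. This gives \cite[Theorem~1.3]{OP}.
\end{rem}

\section{Local degrees} \label{sec:degree}

Here we count the points produced by Theorem~\ref{fiber}, and then express the count in polyhedral terms. Throughout, $Z \subset T$ is any closed subscheme and $f \colon T \to \Gm^d$ is a projection.

\subsection{Counting points in a fiber}

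Lemma~\ref{lem:finite} allows the following definition.

\begin{defn}
If $w$ is $f$-isolated in $\Trop(Z)$, the \textbf{local degree} $\deg_w(Z, f)$ is the rank of $k[Z_w]$ as a module over $k[t^{\pm 1}]$.
\end{defn}

\noindent If $z \in Z(K)$ is isolated in its fiber over $\Gm^d$, then $\cO_{Z,z}$ has dimension at most $d$, and we set
\[
\mu_z(Z, f) = \lim_{s \to \infty} d! \, s^{-d} \length \big( \cO_{Z,z} / (t_1 - t_1(z), \ldots, t_d - t_d(z))^s \big).
\]
This is a Samuel multiplicity if the dimension is $d$, and is zero otherwise.

\begin{prop} \label{prop:count}
Let $w$ be $f$-isolated in $\Trop(Z)$, and let $a \in \Gm^d(K)$ satisfy $\trop(a) = f(w)$. Let $S$ be the set of $z \in Z(K)$ with $f(z) = a$ and $\trop(z) = w$. Then $S$ consists of finitely many isolated points of $Z \cap f^{-1}(a)$, and
\[
\sum_{z \in S} \mu_z(Z, f) = \deg_w(Z, f).
\]
\end{prop}

\begin{proof}
Again we may assume that $w = 0$ and $a = 1$. If a component of $Z \cap f^{-1}(1)$ meets $S$, then $0$ is an isolated point of its tropicalization, so the component is a point by (T2). This proves the first assertion.

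Choose $g_1, \ldots, g_r$ and $\pi$ as in Lemma~\ref{lem:approx}, and let $\widehat A$ and $\widehat B$ be the $\pi$-adic completions. The $g_i$ generate $\widehat A$ over $\widehat B$, by successive approximation, and $\widehat A / \fm \widehat A = A / \fm A$. Multiplication by $\pi$ is injective as a map $A / \pi^j A \to A / \pi^{j+1} A$, hence on $\widehat A$. Every nonzero element of $R$ divides a power of $\pi$, so $\widehat A$ is torsion-free over $R$.

The ring $\widehat B$ consists of the Laurent series over $R$ whose coefficients tend to zero. Each nonzero element of $\widehat B$ is thus a scalar in $R$ times an element with nonzero reduction in $k[t^{\pm 1}]$. In particular, $\widehat B$ is a domain. We show that both sides of the formula equal the rank $\delta$ of $\widehat A$ over $\widehat B$.

\smallskip
\emph{The right side.} In the localization of $\widehat B$ at the prime $\fm \widehat B$, every nonzero element is a scalar in $R$ times a unit. So this localization is a valuation ring, with residue field $k(t_1, \ldots, t_d)$. The corresponding localization of $\widehat A$ is finitely generated and torsion-free over it, hence free of rank $\delta$. Reducing modulo $\fm$ gives $\delta = \deg_0(Z, f)$.

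\smallskip
\emph{The left side.} Taylor expansion maps $\widehat B$ to $R[[t_1 - 1, \ldots, t_d - 1]]$. This map is injective, because Taylor expansion is injective on $k[t^{\pm 1}]$. So, with $D = K[[t_1 - 1, \ldots, t_d - 1]]$, the algebra $M = \widehat A \otimes_{\widehat B} D$ is a finitely generated $D$-module of rank $\delta$. By (M1), it suffices to show that for every $s \geq 1$,
\[
M / J^s M \cong C, \qquad \text{where } C = \prod_{z \in S} \cO_{Z,z} / J^s \cO_{Z,z}.
\]

The points of $S$ are isolated in the fiber, so $K[Z] / J^s K[Z] = C \times C'$ for some algebra $C'$. In each factor of $C$, each $x_l^{\pm 1}$ is an element of $R$ plus a nilpotent, and so is integral over $R$. The image of $A$ in $C$ is therefore a finitely generated torsion-free $R$-module, which is free and hence $\pi$-adically complete. So $A \to C$ extends to $\widehat A$, and by continuity the extension agrees on $\widehat B$ with the composite $\widehat B \to D / J^s D \to C$. We obtain maps
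\[
C \times C' \xrightarrow{\ \varphi \ } M / J^s M \longrightarrow C
\]
whose composite is the first projection. The map $\varphi$ is surjective, since the $g_i$ generate $M$ over $D$ and $K[t^{\pm 1}]$ surjects onto $D / J^s D$.

It remains to see that $\varphi$ kills $0 \times C'$. No $K$-point of $\Spec C'$ has tropicalization $0$. By (T1), there is an $h \in \fm A$ such that $1 - h$ vanishes in $C'$, and so annihilates $0 \times C'$. But $1 - h$ is a unit in $\widehat A$, with inverse $\sum h^i$. Hence $\varphi(0 \times C') = 0$, as required.
\end{proof}

\subsection{A polyhedral formula}

We compute the local degree first in the interior of a facet, and then in general.

\begin{lem} \label{lem:facet}
Let $w$ lie in the relative interior of a $d$-dimensional facet $\sigma$ of $\Trop(Z)$ on which $f$ is injective. Then $\deg_w(Z, f) = m(\sigma) \, [\ZZ^d : f(N_\sigma)]$.
\end{lem}

\begin{proof}
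Write $Z_w = T_\sigma \times F$ as in (T3). The map $T_\sigma \times F \to \Gm^d \times F$ given by $(x, y) \mapsto (f(x) f(y), y)$ is a base change of the isogeny $T_\sigma \to \Gm^d$ followed by an automorphism. So it is finite and flat of degree $[\ZZ^d : f(N_\sigma)]$. The projection $\Gm^d \times F \to \Gm^d$ is finite and flat of degree $m(\sigma)$.
\end{proof}

\begin{prop} \label{prop:ST}
Suppose $Z$ has pure dimension $d$ and $w$ is $f$-isolated in $\Trop(Z)$. Then for general $v \in \RR^d$,
\[
\deg_w(Z, f) = \sum_\sigma m(\sigma) \, [\ZZ^d : f(N_\sigma)],
\]
where $\sigma$ runs over the facets containing $w$ such that $v \in f(\sigma_w)$.
\end{prop}

\begin{proof}
Let $L$ be a complete, algebraically closed valued extension of $k$ with value group $\RR$, and let $V$ be the base change of $Z_w$ to $L$. Choose $v$ outside all of the cones $f(\sigma_w)$ of dimension less than $d$. By (T4), the preimage of $v$ in $\Trop(V)$ consists of one point $v_\sigma$ in the relative interior of $\sigma_w$ for each $\sigma$ in the sum, and $f$ is injective on these cones.

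Choose $a \in \Gm^d(L)$ with $\trop(a) = v$. The module $L[V]$ is finitely generated of rank $\deg_w(Z, f)$ over $L[t^{\pm 1}]$. Localizing at $a$ and applying (M1) gives
\[
\deg_w(Z, f) = \sum_{z \in V(L), \ f(z) = a} \mu_z(V, f).
\]
Each of these points $z$ tropicalizes to some $v_\sigma$. By Proposition~\ref{prop:count} and Lemma~\ref{lem:facet}, applied to $V$, the points over $v_\sigma$ contribute $m(\sigma) \, [\ZZ^d : f(N_\sigma)]$.
\end{proof}

\section{Lifting with multiplicities} \label{sec:mult}

We return to the projection \eqref{eq:f} and show that both sides of the formula in Theorem~\ref{mult} are equal to its local degree.

\subsection{Intersections of two subschemes}

Translate so that $0$ is a simple point in the relative interior of $\tau$. Choose coordinates as in Section~\ref{sec:simple}, with $N_\tau = \ZZ^e \times 0$, and keep the notation $p$, $q$, $f$, and $Z = X \times X'$.

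\begin{lem} \label{lem:etale}
If $\xi \in Y(K)$ has tropicalization $0$, then $Y$ is smooth at $\xi$. The functions $\alpha_i = x_i / x'_i - 1$, for $1 \leq i \leq \ell$, generate the ideal of the diagonal in $Y \times Y$ near $(\xi, \xi)$.
\end{lem}

\begin{proof}
A tangent vector at $\xi$ in the kernel of $dp$ gives an $R$-derivation $\partial \colon A_Y \to K$ that vanishes on $x_1, \ldots, x_\ell$. By the Leibniz rule, the valuations of the elements of $\partial(A_Y)$ are bounded below. By \eqref{eq:simple}, $\partial(A_Y) = \pi^j \partial(A_Y)$ for all $j$, so $\partial = 0$. Thus $p|_Y$ is unramified at $\xi$, and $Y$ is smooth there because $\dim Y = \ell$. The second assertion says that the diagonal is open in $Y \times_{\Gm^\ell} Y$ near $(\xi, \xi)$, which holds for any unramified map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mult}]
First we compute $\deg_0(Z, f)$ tropically. The facets of $\Trop(Z)$ through the origin are the products $\sigma \times \sigma'$ of facets containing $\tau$. The cones $\sigma_0$ and $\sigma'_0$ contain the span of $\tau$, and $f$ maps the diagonal copy of $N_\tau$ onto $0 \times \ZZ^e$. Hence
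\[
f(\sigma_0 \times \sigma'_0) = (\sigma_0 - \sigma'_0) \times \RR^e, \qquad f(N_\sigma \times N_{\sigma'}) = (N_\sigma + N_{\sigma'}) \times \ZZ^e.
\]
The sum in Proposition~\ref{prop:ST} therefore agrees term by term with \eqref{eq:displace}, and
\[
\deg_0(Z, f) = i(\tau, \Trop(X) \cdot \Trop(X'); \Trop(Y)).
\]
This number is positive, since $Z_0$ maps onto $\Gm^d$.

Next we compute it algebraically. Let $S$ be the set of $K$-points $\xi$ of $X \cap X'$ with $\trop(\xi) = 0$ and $q(\xi) = 1$. By Lemma~\ref{lem:simple}, the points of $Z \cap f^{-1}(1)$ with tropicalization $0$ are exactly the pairs $(\xi, \xi)$ with $\xi \in S$. Proposition~\ref{prop:count} gives
\begin{equation} \label{eq:Z}
\deg_0(Z, f) = \sum_{\xi \in S} \mu_{(\xi, \xi)}(Z, f).
\end{equation}

Let $W$ be a component of $X \cap X'$, with its reduced structure, such that $0 \in \Trop(W)$. Equivalently, $\tau \subset \Trop(W)$. This includes every component that meets $S$. Then $\tau$ is a facet of $\Trop(W)$, so $\dim W = e$. Proposition~\ref{prop:count} and Lemma~\ref{lem:facet}, applied to $W$ and $q$, give
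\begin{equation} \label{eq:W}
m_W(\tau) = \sum_{\xi \in S \cap W} \mu_\xi(W, q).
\end{equation}
In particular, $W$ meets $S$, so it meets the smooth locus of $Y$ and $i(W, X \cdot X'; Y)$ is defined.

For $\xi \in S$, apply (M2) to the local ring of $Z$ at $(\xi, \xi)$, with $\alpha$ as in Lemma~\ref{lem:etale} and $\beta = (x_1 - 1, \ldots, x_e - 1)$. By that lemma, the primes minimal over $(\alpha)$ correspond to the components $W$ through $\xi$, and (M4) identifies the first factors. So
\[
\mu_{(\xi, \xi)}(Z, f) = \sum_{W \ni \xi} i(W, X \cdot X'; Y) \, \mu_\xi(W, q).
\]
Summing over $\xi$ and using \eqref{eq:Z} and \eqref{eq:W} proves the formula in the theorem.

Finally, $\tau$ is a facet of $\Trop(X \cap X')$ by Theorem~\ref{main}, so \eqref{eq:W} also holds with $X \cap X'$ in place of $W$. Applying (M2) to $\cO_{X \cap X', \xi}$ with $\alpha$ empty, and summing in the same way, we get
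\[
m_{X \cap X'}(\tau) = \sum_W \length(\cO_{X \cap X', W}) \, m_W(\tau).
\]
By (M3) and (M4), each length is at least $i(W, X \cdot X'; Y)$. Equality holds if $X$ and $X'$ are Cohen--Macaulay, since then so is $X \times X'$.
\end{proof}

\subsection{Intersections of three or more subschemes}

Let $X_1, \ldots, X_r$ be pure-dimensional closed subschemes of $Y$, and let $\Delta \subset Y^r$ be the diagonal. The algebraic and tropical intersection multiplicities of $X_1, \ldots, X_r$ are those of the pair $X_1 \times \cdots \times X_r$ and $\Delta$ in $Y^r$. For the comparison with iterated products, see \cite[Chapter~8]{Ful} and \cite[Section~2]{JY}. As in \cite[Theorem~5.2.3]{OP}, the general case then follows from the case of two factors.

\begin{cor}
Let $\tau$ be a facet of $\bigcap_i \Trop(X_i)$, of dimension $\ell - \sum_i \codim_Y X_i$, that contains a simple point of $\Trop(Y)$. Then $\tau \subset \Trop(\bigcap_i X_i)$, and
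\begin{align*}
m_{X_1 \cap \cdots \cap X_r}(\tau) &\geq i(\tau, \Trop(X_1) \cdots \Trop(X_r); \Trop(Y)) \\
&= \sum_W i(W, X_1 \cdots X_r; Y) \, m_W(\tau) > 0,
\end{align*}
where $W$ runs over the components of $\bigcap_i X_i$ with $\tau \subset \Trop(W)$.
\end{cor}

\begin{proof}
The diagonal embedding of $T$ in $T^r$ identifies $\bigcap_i X_i$ with $(\prod_i X_i) \cap \Delta$. It does the same for the intersections of the tropicalizations, and it preserves tropical multiplicities. The expected dimensions agree, and $(w, \ldots, w)$ is simple in $\Trop(Y^r)$ when $w$ is simple in $\Trop(Y)$. Now apply Theorems~\ref{main} and~\ref{mult} in $Y^r$.
\end{proof}

\section{Examples}

The following examples show where the hypotheses enter the proof. In each of them, $\pi$ is a nonzero element of $\fm$.

\begin{ex2} \label{ex:notfinite}
Let $Z \subset \Gm^2$ be the curve $\pi y^2 + y = t$, and let $f = t$. Then $Z_0$ is the curve $y = t$, and $\deg_0(Z, f) = 1$. The fiber over $t = 1$ has two points, at which $y$ has valuations $0$ and $-\nu(\pi)$. Because of the second point, $y$ is not integral over $B$. Still, repeated substitution of $y = t - \pi y^2$ approximates $y$ by elements of $B$, as in Lemma~\ref{lem:approx}. Completion discards the second point.
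\end{ex2}

\begin{ex2}
Let $Z$ be the curve $(t - 1)(y - 1) = \pi$, again with $f = t$. The origin lies in $\Trop(Z)$, but the fiber of $Z$ over $t = 1$ is empty. Here $\Trop(Z)$ contains the line $0 \times \RR$, so the origin is not $f$-isolated. Accordingly, $Z_0$ contains the curve $t = 1$ and is not finite over $\Gm$.
\end{ex2}

\begin{ex2}
This is a variant of \cite[Example~6.4]{OP}. Assume that the characteristic of $K$ is not $2$, and let $Y \subset \Gm^3$ be the surface $z^2 = 1 + \pi (x + 1)(y + 1)$. It contains the disjoint curves $X = \{x = -1, \, z = 1\}$ and $X' = \{y = -1, \, z = -1\}$. Their tropicalizations are two coordinate axes, which meet properly at the origin, inside a facet of $\Trop(Y)$ of multiplicity two. Theorem~\ref{fiber} still produces points of $X$ and $X'$ with the same image under $p = (x, y)$, namely $(-1, -1, 1)$ and $(-1, -1, -1)$. Only Lemma~\ref{lem:simple} fails.
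\end{ex2}

\appendix

\section{Lifting from initial degenerations} \label{app}

Osserman and Payne also lift proper intersections of initial degenerations, with no hypothesis on the tropicalizations. Their theorem is not used above, but a projection proves it as well, if one allows Zariski's main theorem. The use of going-down follows \cite{Pay}. Our standing assumption on $K$ remains in force.

\begin{thm2}[{\cite[Theorem~1.4]{OP}}]
Let $\xi$ be a smooth point of $Y_w$ at which $X_w \cap X'_w$ has dimension $e$. Then $\xi \in (X \cap X')_w$.
\end{thm2}

\begin{proof}
We will only use that the dimension is at most $e$. Assume $w = 0$. The hypotheses are then open on $X_0 \cap X'_0$ and the conclusion is closed, so we may assume that $\xi$ is a closed point. We may also replace $X$ and $X'$ by reduced irreducible components whose initial degenerations contain $\xi$. Then $A = A_X \otimes_R A_{X'}$ is a domain, whose fraction field has transcendence degree $d = \ell + e$ over $K$. Let $z$ be the point $(\xi, \xi)$ of $\Spec A$.

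The ideal $I$ of the diagonal in $A_Y \otimes_R A_Y$ is finitely generated. Its fiber at $z$ is the cotangent space of $Y_0$ at $\xi$, which has dimension at most $\ell$. By Nakayama's lemma, $I$ is generated near $z$ by elements $t_1, \ldots, t_\ell$. These cut out $X_0 \cap X'_0$ in $X_0 \times X'_0$ near $z$. So we can choose $t_{\ell + 1}, \ldots, t_d \in A$, vanishing at $z$, such that $z$ is an isolated common zero of $t_1, \ldots, t_d$ in $X_0 \times X'_0$. This means that $A$ is quasi-finite at $z$ over the polynomial ring $B = R[t_1, \ldots, t_d]$.

By Zariski's main theorem \cite[Tag~00Q9]{Stacks}, the local ring $A_z$ is then a localization of a subalgebra of $A$ that is integral over $B$. Comparing transcendence degrees shows that $B \to A$ is injective. Since $B$ is integrally closed, the going-down theorem \cite[Theorem~9.4]{Mat} gives a prime of $A_z$ that contracts to $(t_1, \ldots, t_d)$. Neither of these two theorems needs a noetherian hypothesis. The prime contains the image of $I$ and no nonzero element of $R$, so it is a point of $X \cap X'$ specializing to $\xi$.
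\end{proof}

\end{document}
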